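\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Counting eigenvalues in even dimensions]
{Counting eigenvalues of Schr\"odinger operators with complex potentials in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of eigenvalues of $H=-\Delta+V$ on $\R^d$, for a complex potential $V$, by an exponentially weighted integral of $|V|^{(d+1)/2}$. Frank, Laptev and Safronov proved such a bound in odd dimensions. We prove it in even dimensions, where the resolvent has a logarithmic branch point at zero, and we lower its exponent for every $d\ge2$. The new exponent is optimal for odd $d$, and with a Gaussian weight we obtain the optimal exponent for all $d\ge 2$. We also extend Pavlov's finiteness theorem, for potentials decaying like $e^{-c\sqrt{|x|}}$, to all $d\ge2$, with a bound that is uniform in the potential. The proofs rest on a threshold expansion of a Fredholm determinant, in which moment cancellations limit the powers of the logarithm.
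\end{abstract}
\maketitle

\section{Introduction}

\subsection{Backgrounds}
Let $d\ge2$ and let $V\in L^{(d+1)/2}(\R^d)$ be complex valued. We consider the $m$-sectorial operator
\[
H=H_0+V(x),\qquad H_0=-\Delta,
\]
on $L^2(\R^d)$. We write $N(V)$ for the number of its eigenvalues in $\C\setminus[0,\infty)$, counted with algebraic multiplicity.

For real $V$, the variational principle bounds $N(V)$ under mild polynomial decay. Complex potentials need much faster decay. Naimark \cite{Na} proved finiteness on the half-line for exponentially decaying potentials. Pavlov \cite{Pa} showed in dimensions one and three that
\begin{equation}\label{pavlov}
|V(x)|\le Ce^{-c\sqrt{|x|}}
\end{equation}
suffices, and he gave examples on the half-line showing that $\sqrt{|x|}$ cannot be replaced by a smaller power. These theorems do not estimate $N(V)$.

Frank, Laptev and Safronov \cite{FLS} proved that, for \emph{odd} $d\ge3$ and all $\varepsilon>0$,
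\begin{equation}\label{FLS}
N(V)\le \frac{C_d}{\varepsilon^2}\Big(\int_{\R^d}e^{\varepsilon|x|}|V(x)|^{\frac{d+1}2}dx\Big)^2 .
\end{equation}
Later Cuenin \cite{Cu} bounded the number of resonances and eigenvalues by other weighted norms, again for odd $d$. Borichev, Frank and Volberg \cite{BFV} made Pavlov's theorem quantitative for discrete operators in one dimension.

The proof of \eqref{FLS} continues a determinant to a half-plane $\im\lambda>-c\varepsilon$, where $\lambda^2$ is the energy. For even $d$ the origin is a logarithmic branch point, so this continuation is not available. The threshold is well understood for a \emph{fixed} compactly supported perturbation, see \cite{Vo,MS,CD}. However, the size of the eigenvalue-free neighbourhood of zero obtained from a threshold expansion depends on its first nonvanishing coefficient, which no norm of $V$ bounds from below. To our knowledge, neither \eqref{FLS} nor Pavlov's theorem has been proved in an even dimension.

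In this paper we prove both. Our starting point is the threshold analysis that Li, Soffer and Yao \cite{LSY} developed for a different purpose, the dispersive estimates for $\Delta^2+V$ on $\R^2$.

\subsection{Main results}
We write $A\lesssim B$ for $A\le CB$, and put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\C_+=\{\im\lambda>0\}$. Unless stated otherwise, constants depend only on $d$ and on the auxiliary exponents $\delta$ and $q$. For $\gamma>0$ define
\[
\cI_\gamma(V)=\inf_{\varepsilon>0}\ \frac1\varepsilon\int_{\R^d}e^{(\varepsilon|x|)^\gamma}|V(x)|^{\frac{d+1}2}dx .
\]
Both $\cI_\gamma(V)$ and $N(V)$ are invariant under the dilations $V^{[r]}(x)=r^{-2}V(x/r)$. In this notation \eqref{FLS} reads $N(V)\lesssim\cI_1(V)^2$.

\begin{theorem}\label{thm-main}
Let $d\ge2$ and let $V$ be a complex potential on $\R^d$.

(i) If $d$ is even, then for every $\delta>0$,
\[
N(V)\lesssim\big(1+\cI_1(V)\big)^{2-\frac1d+\delta}.
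\]

(ii) If $d$ is odd, then
\[
N(V)\lesssim\big(1+\cI_1(V)\big)^{\frac{2d}{d+1}}.
\]

(iii) For every $d\ge2$,
\[
N(V)\lesssim\big(1+\cI_2(V)\big)^{\frac{2d}{d+1}}.
\]
\end{theorem}

\begin{theorem}\label{thm-pavlov}
For every $d\ge2$ and $t>0$,
\[
\sup\big\{N(V):\ \cI_{1/2}(V)\le t\big\}<\infty .
\]
In particular, \eqref{pavlov} implies $N(V)<\infty$ in every dimension $d\ge2$.
\end{theorem}

\begin{theorem}\label{thm-sharp}
Let $d\ge2$ and $V_M=iM\mathbf 1_{\{|x|<1\}}$. Then $N(V_M)\gtrsim (M/\log M)^d$ for all large $M$.
\end{theorem}

\begin{remark} We add some comments on the scope of these theorems.

(i) If $d\ge3$ and $\cI_\gamma(V)$ is small, then $\|V\|_{d/2}$ is small by H\"older's inequality, and $N(V)=0$ by \cite{F1}. So the summand $1$ in Theorem \ref{thm-main} can be omitted for $d\ge3$, and \eqref{FLS} holds as it stands for every even $d\ge4$. For $d=2$ it holds with an additive constant. This constant is necessary, since every nontrivial attractive potential in the plane has a bound state.

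(ii) Since $\cI_\gamma(V_M)\lesssim M^{(d+1)/2}$, the exponent $2d/(d+1)$ in Theorem \ref{thm-main}(ii) and (iii) cannot be lowered. The potentials $V_M$ were used in \cite{BS,BPS} to test Lieb--Thirring inequalities. We include a proof of the count that we need.

(iii) For even $d$ and the exponential weight, we only locate the best exponent between $2-\frac2{d+1}$ and $2-\frac1d$. The bound in Theorem \ref{thm-pavlov} comes from a compactness argument and is not explicit.
\end{remark}

\subsection{The outline of proof}
Let $v=|V|^{1/2}$ and $R_0(\lambda)=(H_0-\lambda^2)^{-1}$. We take the following idea from \cite{LSY}, which builds on \cite{JN}. In the expansion of the sandwiched free resolvent at zero, the logarithms multiply finite rank operators made from the moments $x^\alpha v$. A projection that annihilates these moments allows one to subtract a Taylor polynomial from the kernel, and so gains powers of $\lambda$.

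In \cite{LSY} a finite chain of such projections is used to invert the Birman--Schwinger operator. The process stops because the last operator in the chain is a Gram matrix. For complex $V$ this positivity is lost, and the number of steps is not known in advance. We therefore use moment projections of \emph{all} orders, and apply them to a determinant $D_V(\lambda)$ that vanishes whenever $\lambda^2$ is an eigenvalue. For even $d$ this gives a convergent expansion
\begin{equation}\label{intro-exp}
D_V(\lambda)=\sum_{k\ge0}\lambda^{2k}P_k\big(-\log(-\lambda^2)\big),\qquad \deg P_k\lesssim(1+k)^{1-\frac1d}.
\end{equation}

In the variable $\zeta=-\log(-\lambda^2)$, the small eigenvalues lie in an infinite horizontal half-strip. There the Blaschke condition only controls $\sum1/\re\zeta_j$. We show that if $|\log|D_V||$ is of size at most $\Lambda$ at a suitable point of the unit scale, then \eqref{intro-exp} can be cut off at $k\sim\Lambda\log\Lambda$ without changing the number of zeros in a slightly larger half-strip. The truncated series is an exponential polynomial, so it has $O((\Lambda\log\Lambda)^{2-1/d})$ zeros there. We can take $\Lambda\sim(1+\cI_1(V))^{1+\delta}$. Thus the sublinear growth of $\deg P_k$ is what brings the final exponent below $2$.

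Away from zero we follow the trace formula method of \cite{FLS}. The improved exponent comes from using different Schatten classes at different energies.

Section 2 contains the resolvent estimates and states the expansion \eqref{intro-exp}. Theorem \ref{thm-main} is proved in Section 3, and the expansion in Section 4. Sections 5 and 6 prove Theorems \ref{thm-pavlov} and \ref{thm-sharp}.

\section{Resolvent estimates and expansions near zero}

Throughout the paper,
\[
p=\frac{d+1}2,\qquad n=d+1,\qquad b=4d,\qquad V=Uv^2,\quad v=|V|^{1/2},\quad |U|\le1 .
\]
We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$, $\Sch_q$ for the Schatten classes, and $s_j(T)$ for the singular values of $T$. Zeros are always counted with multiplicity.

\subsection{The free resolvent}
For a weight $W$, define $\cE_W(s):L^2(\R^d)\to L^2(\mathbb S^{d-1})$ by
\[
\cE_W(s)f(\omega)=(2\pi)^{-d/2}\int e^{-is\omega\cdot x}W(x)f(x)\,dx,
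\]
and put $\Gamma(s)=\cE_v(\bar s)^*\cE_v(s)$. Then $\Gamma$ is even in $s$, and
\begin{equation}\label{stone}
vR_0(\lambda)v=\int_0^\infty\frac{s^{d-1}\Gamma(s)}{s^2-\lambda^2}\,ds,\qquad\lambda\in\C_+ .
\end{equation}
Let $K(\lambda)=UvR_0(\lambda)v$. We use three known results.

First, the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si} gives, for $q\ge1$,
\begin{equation}\label{KSS}
\|v\,m(-i\nabla)\,v\|_{\Sch_q}^q\le\|V\|_q^q\,\|m\|_q^q .
\end{equation}
Second, Frank and Sabin \cite[Theorems 2 and 12]{FS} proved that, for $d\ge2$, $\lambda\in\C_+$ and $s\in\R\setminus\{0\}$,
\begin{gather}
\|W_1R_0(\lambda)W_2\|_{\Sch_n}\lesssim|\lambda|^{-2/n}\|W_1\|_n\|W_2\|_n,\label{FS1}\\
|s|^{d-2}\|\cE_W(s)\|_{\Sch_{2n}}^2\lesssim|s|^{-2/n}\|W\|_n^2 .\label{FS2}
\end{gather}
Third, for $\lambda\in\C_+$, the algebraic multiplicity of $\lambda^2$ as an eigenvalue of $H$ equals the order of $\lambda$ as a zero of the regularized determinant $\det_n(I+K(\cdot))$; see \cite{LS,F3,FLS}.

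As is customary in resonance counting (see e.g.\ \cite{Zw}), we work with
\[
D_V(\lambda)=\det\big(I-(-K(\lambda))^n\big)=\prod_{\varrho^n=1}{\det}_n\big(I+\varrho K(\lambda)\big).
\]
Thus $N(V)$ is at most the number of zeros of $D_V$ in $\C_+$. Also $D_V(\lambda)=D_{V^{[r]}}(\lambda/r)$, and
\begin{equation}\label{near1}
|D_V(\lambda)-1|\le\exp\big(\|K(\lambda)\|_{\Sch_n}^n\big)-1 .
\end{equation}
For a compact operator $T$, put $\Theta(T)=\sum_j\log(1+s_j(T)^n)$. Then, for $1\le q\le n$,
\begin{equation}\label{Theta}
\log|\det(I-(-T)^n)|\le\Theta(T),\qquad
\Theta(T)\lesssim\|T\|_{\Sch_q}^q,\qquad
\Theta(S+T)\lesssim\Theta(S)+\Theta(T).
\end{equation}
The first bound is Weyl's inequality. The second follows from $\log(1+s^n)\le\frac nq s^q$, and the third from $s_{2j-1}(S+T)\le s_j(S)+s_j(T)$.

Let $\Sigma=\{-it:t\ge0\}$ and $\Omega_\eta=\{\im\lambda\ge-\eta\}\setminus\Sigma$.

\begin{lemma}\label{lem-K}
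Let $0<\eta\le1$ and $e^{b\eta|x|}V\in L^p$. Then $K$ extends analytically, with values in $\Sch_n$, to $\{\im\lambda>-2\eta\}\setminus\Sigma$. For odd $d$ it extends to the whole half-plane $\{\im\lambda>-2\eta\}$. For $\lambda\in\Omega_\eta$ we have:

(i) if $|\lambda|\ge2$, then $\|K(\lambda)\|_{\Sch_n}^n\lesssim|\lambda|^{-2}\|e^{b\eta|x|}V\|_p^n$;

(ii) if $|\lambda|\le2$, then $\Theta(K(\lambda))\lesssim\|V\|_p^p+\|\langle x\rangle^2e^{2\eta|x|}V\|_1\log(4/|\lambda|)$;

(iii) if $\im\lambda=-\eta$, then $\Theta(K(\lambda))\le C_\eta\big(\langle\lambda\rangle^{d-1-p}\|V\|_p^p+\langle\lambda\rangle^{d-2}\|e^{2\eta|x|}V\|_1\big)$.

\noindent The constants in (i) and (ii) do not depend on $\eta$.
\end{lemma}

\begin{proof}
Since $e^{6\eta|x|}V\in L^1$, the operator $\cE_v(s)$ is Hilbert--Schmidt and analytic for $|\im s|<3\eta$. Hence $\Gamma$ is analytic there with values in $\Sch_1$, and
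\begin{equation}\label{Gamma1}
\|\Gamma(s)\|_{\Sch_1}\lesssim\|e^{2\eta|x|}V\|_1,\qquad|\im s|\le\eta .
\end{equation}
Split \eqref{stone} at $s=\rho$. By \eqref{KSS}, the part $s>\rho$ is analytic in $|\lambda|<\rho$ with values in $\Sch_p$. The other part is
\begin{equation}\label{cauchy}
\frac12\int_0^\rho s^{d-2}\Gamma(s)\Big(\frac1{s-\lambda}+\frac1{s+\lambda}\Big)ds .
\end{equation}
This is a Cauchy integral with an analytic density, so it continues across $(0,\rho)$ and $(-\rho,0)$. For odd $d$ it equals $\frac12\int_{-\rho}^\rho s^{d-2}\Gamma(s)(s-\lambda)^{-1}ds$, which also continues across zero. Since $\rho$ is arbitrary, this gives the extension. By the residue theorem,
\begin{equation}\label{jump}
K(\lambda)=K(-\lambda)\pm\pi i\lambda^{d-2}U\Gamma(\lambda),\qquad\im\lambda<0,
\end{equation}
where the sign depends only on $d$ and on the sign of $\re\lambda$.

(i) For $\im\lambda\ge0$ this is \eqref{FS1}. Let $\lambda=s+iy$ with $|y|\le\eta$, so that $|s|\sim|\lambda|$. Expanding $e^{y\omega\cdot x}$, we have
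\[
\cE_v(\lambda)=\sum_\alpha\frac{y^{|\alpha|}}{\alpha!}\,\omega^\alpha\,\cE_{x^\alpha v}(s),
\qquad |x^\alpha|\le\alpha!\,(2\eta)^{-|\alpha|}e^{2d\eta|x|}.
\]
By \eqref{FS2} and $\sum_\alpha2^{-|\alpha|}=2^d$, we get
$|\lambda|^{d-2}\|\Gamma(\lambda)\|_{\Sch_n}\lesssim|\lambda|^{-2/n}\|e^{b\eta|x|}V\|_p$.
Now apply \eqref{jump}.

(ii) By \eqref{Theta}, \eqref{Gamma1}, \eqref{jump} and continuity, we may assume $\lambda\in\C_+$. Take $\rho=4$. The part $s>4$ has $\Sch_p$ norm $O(\|V\|_p)$. On $[0,4]$ the density $s^{d-2}\Gamma(s)$ is bounded and Lipschitz in $\Sch_1$, with constant $O(\|\langle x\rangle^2V\|_1)$. In each term of \eqref{cauchy}, subtract from the density its value at the point of $[0,4]$ nearest to $\pm\lambda$. Since $|\int_0^4(s\mp\lambda)^{-1}ds|\lesssim\log(4/|\lambda|)$, the trace norm of \eqref{cauchy} is $O(\|\langle x\rangle^2V\|_1\log(4/|\lambda|))$. Now use \eqref{Theta}.

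(iii) Here $|s^2-\lambda^2|\ge c_\eta\langle s-|\lambda|\rangle\langle s+|\lambda|\rangle$ for $s\ge0$. As $p>1$ and $2p>d$, it follows that
\[
\int\big||\xi|^2-\lambda^2\big|^{-p}d\xi\le C_\eta\langle\lambda\rangle^{d-1-p}.
\]
Apply \eqref{KSS} to the first term of \eqref{jump} and \eqref{Gamma1} to the second.
\end{proof}

\subsection{The expansion of the determinant near zero}
Below, $\log$ denotes the principal branch, and
\[
\cW(V)=2+\|e^{6|x|}V\|_1 .
\]

\begin{theorem}\label{thm-exp}
Let $d$ be even, $d/2<q\le p$, $V\in L^p$ and $\cW(V)<\infty$. There is an analytic function $F_V(z,w)=\sum_{k\ge0}z^kP_k(w)$ on $\{|z|<4\}\times\C$ such that
\[
D_V(\lambda)=F_V\big(\lambda^2,-\log(-\lambda^2)\big),\qquad\lambda\in\C_+,\ |\lambda|<2,
\]
and the following statements hold.

(i) For $|z|\le2$ and $w\in\C$,
\[
\log|F_V(z,w)|\lesssim\|V\|_q^q+\big(\log\cW(V)\big)^{d+1}+\big(\log(2+|w|)\big)^d .
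\]

(ii) Each $P_k$ is a polynomial, and $\deg P_k\le C_d(1+k)^{1-1/d}$.
\end{theorem}

The theorem makes no assumption on resonances or eigenvalues at zero. We postpone its proof to Section \ref{sec-exp}.

\section{The proof of Theorem \ref{thm-main}}

We count separately the zeros of $D_V$ near the origin and away from it.

\begin{theorem}[Low energy count]\label{thm-low}
Let $d$ be even, $0<\delta<1$, and suppose that
\[
\Lambda=\big(2+\|V\|_p^p\big)^{1+\delta}+\big(\log\cW(V)\big)^{d+1}
\]
is finite. Then $D_V$ has $O\big((\Lambda\log\Lambda)^{2-1/d}\big)$ zeros in $\C_+\cap\{|\lambda|\le1/5\}$.
\end{theorem}

\begin{theorem}[High energy count]\label{thm-high}
Suppose that $M=2+\|e^{b|x|}V\|_p$ is finite. Then $D_V$ has $O(M^d)$ zeros in $\C_+\cap\{|\lambda|\ge1/5\}$. For odd $d$ it has $O(M^d)$ zeros in all of $\C_+$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For (i) and (ii), put $\cI=1+\cI_1(V)$. After a dilation we may assume $\int e^{pb|x|}|V|^p\lesssim\cI$. Then $M^d\lesssim\cI^{2d/(d+1)}$, which proves (ii). Moreover $\cW(V)\lesssim M$, so $\Lambda\lesssim\cI^{1+\delta}$. Since $\frac{2d}{d+1}\le2-\frac1d$ and $\delta$ is arbitrary, (i) follows.

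For (iii), put $\cI=1+\cI_2(V)$ and assume $\int e^{|x|^2}|V|^p\le\cI$. Again $M^d\lesssim\cI^{2d/(d+1)}$, so it remains to count the zeros with $|\lambda|\le1/5$ for even $d$. Let $r=\cI^{1/(2d+3)}\ge1$. By scaling and H\"older's inequality,
\[
\|V^{[r]}\|_p^p=r^{-1}\|V\|_p^p\le r^{2d+2},\qquad
\cW(V^{[r]})=2+r^{d-2}\|e^{6r|x|}V\|_1\le e^{Cr^2}.
\]
Theorem \ref{thm-low} for $V^{[r]}$ counts the zeros of $D_V$ with $|\lambda|\le r/5$, and it applies with $\Lambda\lesssim\cI^{(1+\delta)(2d+2)/(2d+3)}$. Since $(d+1)^2(2d-1)=d^2(2d+3)-1$, we have
\[
\frac{2d+2}{2d+3}\Big(2-\frac1d\Big)<\frac{2d}{d+1}.
\]
Taking $\delta=\delta(d)$ small proves (iii).
\end{proof}

\subsection{Zeros of series with logarithmic terms}
The first lemma is classical, see \cite[Part III, Problem 206.2]{PS}. We recall its proof. We use the convention $\deg0=0$.

\begin{lemma}\label{lem-PS}
Let $g(\zeta)=\sum_{k<J}e^{-k\zeta}P_k(\zeta)\not\equiv0$, where the $P_k$ are polynomials with $\sum_{k<J}(1+\deg P_k)\le m$. Then $g$ has at most $m+Jh/(2\pi)$ zeros in any closed horizontal strip of height $h$.
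\end{lemma}

\begin{proof}
As $\re\zeta\to\pm\infty$ in a horizontal strip, one monomial $c\zeta^le^{-k\zeta}$ dominates. So the strip contains finitely many zeros, and after an arbitrarily small enlargement none lies on its boundary.

On each boundary line $\re g$ is a real exponential polynomial. By Rolle's theorem, it vanishes identically or has at most $m-1$ zeros. Hence $\arg g$ changes by at most $m\pi$ along any segment of the line. The two distant vertical sides together contribute at most $Jh+o(1)$. The argument principle finishes the proof.
\end{proof}

The next lemma is the main tool at low energy.

\begin{lemma}\label{lem-zeros}
Let $\Lambda\ge2$, $A\ge1$ and $0\le\theta\le1$. Let $P_k$ be polynomials such that
\[
1+\deg P_k\le A(1+k)^\theta,\qquad|P_k(\zeta)|\le2^{-k}\exp\big(\Lambda(1+|\zeta|)^{1/2}\big).
\]
Put $f(\zeta)=\sum_{k\ge0}e^{-k\zeta}P_k(\zeta)$ for $\re\zeta\ge0$. Assume that $|f(\zeta_0)|\ge e^{-\Lambda}$ for some $\zeta_0$ with $|\zeta_0-1|\le1/2$. Then $f$ has at most $C_A(\Lambda\log\Lambda)^{1+\theta}$ zeros in $\{\re\zeta\ge3,\ |\im\zeta|\le\pi\}$.
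\end{lemma}

\begin{proof}
Let $J=\lceil C_1\Lambda\log\Lambda\rceil$, where the large constant $C_1$ will be chosen last. The constants $C$ below depend only on $A$. Put $g=\sum_{k<J}e^{-k\zeta}P_k$ and $m=AJ^{1+\theta}$. Then
\begin{equation}\label{tail}
|f(\zeta)-g(\zeta)|\le\exp\big(\Lambda(1+|\zeta|)^{1/2}-J\re\zeta\big),\qquad\re\zeta\ge0 .
\end{equation}
In particular $|g(\zeta_0)|\ge e^{-\Lambda}/2$.

\textbf{Step 1: the contour.} By Lemma \ref{lem-PS}, $g$ has at most $13m$ zeros in $|\im\zeta|\le6$. Hence there are $x_1\in(2,3)$ and $y\in(4,5)$ such that, for all large $x_2$, the boundary of the rectangle $\mathcal R=[x_1,x_2]\times[-y,y]$ has distance at least $\epsilon=1/(60m)$ from all zeros of $g$. We claim that
\begin{equation}\label{lowerg}
|g(\zeta)|\ge\exp\big(-C\Lambda(\log J)\re\zeta\big),\qquad\zeta\in\partial\mathcal R .
\end{equation}

\textbf{Step 2: factorization.} Let $G(\zeta)=\frac12g(\zeta)\exp(-2\Lambda(1+\zeta)^{1/2})$. In the right half-plane we have $\re(1+\zeta)^{1/2}\ge\frac12(1+|\zeta|)^{1/2}$, so $|G|\le\min(1,|g|)$. The Riesz factorization gives
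\[
-\log|G(\zeta)|=u(\zeta)+\sum_a\mathcal G(\zeta,a),\qquad
\mathcal G(\zeta,a)=\log\Big|\frac{\zeta+\bar a}{\zeta-a}\Big|.
\]
Here $u\ge0$ is harmonic, and $a$ runs over the zeros of $g$ with $\re a>0$. We have
\begin{equation}\label{green}
\frac{2\re\zeta\,\re a}{|\zeta+\bar a|^2}\le\mathcal G(\zeta,a)\le\frac{2\re\zeta\,\re a}{|\zeta-a|^2}.
\end{equation}
Evaluating at $\zeta_0$, we obtain
\begin{equation}\label{blaschke}
u(\zeta_0)+\sum_a\frac{\re a}{(1+|a|)^2}\le C\Lambda .
\end{equation}

Fix $\zeta\in\partial\mathcal R$ and put $R=\re\zeta\ge2$. Harnack's inequality gives $u(\zeta)\le CR\Lambda$. If $|\zeta-a|\ge R/2$, then $1+|a|\le C|\zeta-a|$. So by \eqref{green} and \eqref{blaschke}, these zeros also contribute at most $CR\Lambda$.

\textbf{Step 3: the nearby zeros.} For $r\le R/2$, let $\mathfrak n(r)$ be the number of zeros with $|a-\zeta|<r$. Each of them contributes at least $c/R$ to \eqref{blaschke}. Together with Lemma \ref{lem-PS}, this gives
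\[
\mathfrak n(r)\le\min(CR\Lambda,\ m+Jr).
\]
For these zeros $|\zeta+\bar a|\le5R/2$. Therefore
\begin{align*}
\sum_{|a-\zeta|<R/2}\mathcal G(\zeta,a)
&\le CR\Lambda+\int_\epsilon^{R/2}\mathfrak n(r)\,\frac{dr}r\\
&\le CR\Lambda\log J+R+\min(CR\Lambda,m)\log(60mR),
\end{align*}
where we treated $r\ge R/J$ and $r<R/J$ separately.

If $R\le m$, the last term is at most $CR\Lambda\log(60m^2)$. If $R>m$, it is at most
\[
m\log(60m^2)+m\log(R/m)\le R\log(60m^2)+R .
\]
Since $\log m\le C\log J$, the claim \eqref{lowerg} follows.

\textbf{Step 4: conclusion.} We have $\log J\le C\log(2C_1)\log\Lambda$. So if $C_1=C_1(A)$ is large, \eqref{tail} and \eqref{lowerg} give $|f-g|<|g|$ on $\partial\mathcal R$. By Rouch\'e's theorem, $f$ has at most $13m$ zeros in $\mathcal R$. Let $x_2\to\infty$.
\end{proof}

\subsection{The low energy count}

\begin{proof}[Proof of Theorem \ref{thm-low}]
Let
\[
f(\zeta)=F_V(-e^{-\zeta},\zeta)=\sum_ke^{-k\zeta}(-1)^kP_k(\zeta),\qquad\re\zeta\ge0 .
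\]
For $|\im\zeta|<\pi$ we have $f(\zeta)=D_V(ie^{-\zeta/2})$, and $|\lambda|\le1/5$ corresponds to $\re\zeta\ge2\log5>3$. By Theorem \ref{thm-exp} with $q=p$ and Cauchy's estimate, the coefficients satisfy the hypotheses of Lemma \ref{lem-zeros}, with $\theta=1-1/d$ and with $C\Lambda$ in place of $\Lambda$. It remains to find $\zeta_0$.

Put $m_0=2+\|V\|_p^p$. In the sector $|\arg\kappa|<\frac{\pi}{2(1+\delta)}$ we have $\big||\xi|^2+\kappa^2\big|\gtrsim|\xi|^2+|\kappa|^2$. By \eqref{KSS}, \eqref{Theta} and $d-2p=-1$,
\[
\log|D_V(i\kappa)|\le Cm_0|\kappa|^{-1}\le C_2m_0\re(1/\kappa).
\]
Hence, as a function of $\chi=\kappa^{1+\delta}$,
\[
G(\chi)=D_V(i\kappa)e^{-C_2m_0/\kappa}
\]
is analytic and bounded by $1$ in $\re\chi>0$. By \eqref{FS1} and \eqref{near1}, $|D_V(i\kappa_0)|\ge1/2$ at $\kappa_0=C_3m_0$ if $C_3\ge1$ is large. Thus $\log|G(\chi_0)|\ge-C$ at $\chi_0=\kappa_0^{1+\delta}$.

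The variables are related by $\chi=e^{-(1+\delta)\zeta/2}$. Let $\chi_1$ correspond to $\zeta=1$, and let $\mathcal G$ be the Green function used above. Fix a constant $g_0$ so large that the disc $\mathcal D=\{\mathcal G(\cdot,\chi_1)\ge g_0\}$ corresponds to a subset of $\{|\zeta-1|\le1/2\}$. The maximum principle outside $\mathcal D$ gives
\[
\log|G(\chi_0)|\le g_0^{-1}\mathcal G(\chi_0,\chi_1)\max_{\mathcal D}\log|G| .
\]
Since $\mathcal G(\chi_0,\chi_1)\gtrsim1/\chi_0$, we get $\max_{\mathcal D}\log|G|\ge-Cm_0^{1+\delta}$. As $|D_V(i\kappa)|\ge|G(\chi)|$, there is $\zeta_0$ with $|\zeta_0-1|\le1/2$ and $|f(\zeta_0)|\ge e^{-C\Lambda}$. Lemma \ref{lem-zeros} now applies.
\end{proof}

\subsection{The high energy count}

\begin{proof}[Proof of Theorem \ref{thm-high}]
Take $\eta=1/50$ and $\mu=\lambda+i\eta$. Let $r_0=3\eta$ for even $d$ and $r_0=0$ for odd $d$. Put
\[
\mathcal O=\{\lambda:\ \im\mu>0,\ |\mu|>r_0\},\qquad h(\lambda)=\big(1-r_0^2/|\mu|^2\big)\im\mu .
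\]
The function $h$ is positive and harmonic in $\mathcal O$ and vanishes on $\partial\mathcal O$. Its inner normal derivative satisfies $0\le\partial_{\bf n}h\le2$.

By Lemma \ref{lem-K} and \eqref{near1}, $D_V$ is analytic near $\overline{\mathcal O}$, and $D_V=1+O(|\lambda|^{-2})$ at infinity. Cauchy's estimate then gives $h|D_V'|=O(|\lambda|^{-2})$. So the large semicircle does not contribute to Green's formula, and we obtain Carleman's identity
\begin{equation}\label{carleman}
2\pi\sum_{\lambda_j\in\mathcal O,\ D_V(\lambda_j)=0}h(\lambda_j)
=\int_{\partial\mathcal O}\log|D_V|\ \partial_{\bf n}h\ |d\lambda|
\le2\int_{\partial\mathcal O}\Theta(K(\lambda))\,|d\lambda| .
\end{equation}
Every zero that we have to count lies in $\mathcal O$ and satisfies $h(\lambda_j)\ge\eta/2$.

On the small arc, which is present for even $d$, we have $2\eta\le|\lambda|\le4\eta$. There Lemma \ref{lem-K}(ii) gives $\Theta(K)\lesssim M^p\le M^d$. On the line $\lambda=s-i\eta$ we use Lemma \ref{lem-K}(iii) for $|s|\le M$ and Lemma \ref{lem-K}(i) for $|s|>M$. The line therefore contributes at most a constant times
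\[
\int_0^M\big(M^p\langle s\rangle^{d-1-p}+M\langle s\rangle^{d-2}\big)ds+\int_M^\infty M^{d+1}s^{-2}\,ds\lesssim M^d .
\]
Inserting these bounds in \eqref{carleman} proves the theorem.
\end{proof}

\section{The proof of Theorem \ref{thm-exp}}\label{sec-exp}

Write $\cW=\cW(V)$. For $\ell\ge0$, let $S_\ell$ be the orthogonal projection of $L^2(\R^d)$ onto
\[
\{f:\ \langle x^\alpha v,f\rangle=0\ \text{for all }|\alpha|<\ell\}.
\]
Let $\Pi_\ell$ be the orthogonal projection of $L^2(\mathbb S^{d-1})$ onto the orthogonal complement of the polynomials of degree less than $\ell$. Then
\begin{equation}\label{ranks}
\operatorname{rank}(I-S_\ell)\le\ell^d,\qquad\operatorname{rank}(I-\Pi_\ell)\le2\ell^{d-1}.
\end{equation}
The second bound holds because on the sphere every polynomial agrees with one of degree at most one in $\omega_d$.

\begin{lemma}\label{lem-moment}
For $|s|\le3$ and $\ell\ge0$,
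\[
\|\cE_v(s)S_\ell\|_{\Sch_2}+\|\Pi_\ell\,\cE_v(s)\|_{\Sch_2}\lesssim\cW^{1/2}(|s|/3)^\ell .
\]
\end{lemma}

\begin{proof}
The Taylor polynomial $\sum_{j<\ell}(-is\,\omega\cdot x)^j/j!$ has degree less than $\ell$ both in $x$ and in $\omega$. So in the presence of either projection we may subtract it from $e^{-is\omega\cdot x}$. The remainder is at most $\sum_{j\ge\ell}|s|^j|x|^j/j!\le(|s|/3)^\ell e^{3|x|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exp}]
Since $d$ is even and $\Gamma$ is even in $s$, the function $B(z)=\frac12z^{d/2-1}\Gamma(\sqrt z)$ is analytic in $|z|<9$ with values in $\Sch_1$. Split \eqref{stone} at $s=2$ and substitute $t=s^2$. With $z=\lambda^2$ and $w=-\log(-z)$, we find
\begin{equation}\label{AB}
vR_0(\lambda)v=A_1(z)+A_2(z)+wB(z),
\end{equation}
where
\[
A_1(z)=v\,\frac{\mathbf 1_{\{H_0>4\}}}{H_0-z}\,v,\qquad
A_2(z)=\int_0^4\frac{B(t)-B(z)}{t-z}\,dt+B(z)\log(4-z).
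\]
Both are analytic in $|z|<4$. We now regard $z$ and $w$ as independent, and define
\[
F_V(z,w)=\det\Big(I-\big(-U(A_1(z)+A_2(z)+wB(z))\big)^n\Big).
\]
By \eqref{Theta}, it is enough to estimate $\Theta$ for the three terms of \eqref{AB}. Let $0<|z|\le2$.

\textbf{(I) The term $A_1$.} By \eqref{KSS} and $q>d/2$, we have $\Theta(A_1(z))\lesssim\|V\|_q^q$.

\textbf{(II) The term $A_2$.} Lemma \ref{lem-moment} gives $\|B(t)S_\ell\|\lesssim\cW(3/4)^\ell$ for $|t|\le5$. By Cauchy's estimate, the same bound holds for $A_2(z)S_\ell$. By \eqref{ranks}, $s_j(A_2(z))\lesssim\cW(3/4)^\ell$ for $j>\ell^d$. Hence
\[
\Theta(A_2(z))\lesssim\sum_{\ell\ge0}(1+\ell)^{d-1}\log\big(1+(C\cW)^n(3/4)^{n\ell}\big)\lesssim(\log\cW)^{d+1}.
\]

\textbf{(III) The logarithmic term.} We write
\[
\Gamma(s)=\cE_v(\bar s)^*(I-\Pi_\ell)\cE_v(s)+(\Pi_\ell\cE_v(\bar s))^*\,\Pi_\ell\cE_v(s).
\]
By \eqref{ranks} and Lemma \ref{lem-moment}, $s_j(B(z))\le C\cW|z/9|^\ell$ for $j>2\ell^{d-1}$, where we may take $C\ge2$. Put $X=\log(C\cW(1+|w|))\ge1$ and $Y=\log(9/|z|)\ge1$. Splitting the sum at $\ell=X/Y$, we get
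\begin{equation}\label{logterm}
\Theta(wB(z))\lesssim\sum_{\ell\ge0}(1+\ell)^{d-2}\log\big(1+e^{n(X-\ell Y)}\big)\lesssim X\,(1+X/Y)^{d-1}.
\end{equation}

Since $Y\ge1$, these three estimates prove (i).

To prove (ii), fix $L\ge1$ and apply Cauchy's estimate on the circle $|z|=|w|^{-1/L}$. For large $|w|$ we have $X\le2\log|w|$ and $X/Y\le2L$. So (I), (II) and \eqref{logterm} give
\[
\log|P_k(w)|\le C_V+\big(k/L+C_dL^{d-1}\big)\log|w|,
\]
where $C_V$ does not depend on $w$. By Liouville's theorem, $P_k$ is a polynomial of degree at most $k/L+C_dL^{d-1}$. Take $L=(1+k)^{1/d}$.
\end{proof}

\section{The proof of Theorem \ref{thm-pavlov}}

After a dilation, it suffices to consider the class $\mathcal P$ of potentials with $\int e^{\sqrt{|x|}}|V|^p\le t+1$. In this section constants may depend on $t$, but not on $V\in\mathcal P$.

Now $D_V$ need not continue analytically across the real axis. As in \cite{Pa}, we replace analyticity by quasi-analyticity. We call the origin \emph{singular} if $d$ is even, and we call all other real points \emph{ordinary}.

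\begin{lemma}\label{lem-gevrey}
Let $V\in\mathcal P$.

(i) Away from the singular point, $D_V$ extends smoothly to $\overline{\C_+}$, and its derivatives are locally bounded uniformly in $V$. For $0<|\lambda|\le1$ and $l\ge0$,
\begin{equation}\label{conormal}
|(\lambda\partial_\lambda)^lD_V(\lambda)|\le C_l|\lambda|^{-C},
\end{equation}
where $C$ does not depend on $l$.

(ii) Let $\lambda_0\in\R$ and $\tau=\lambda-\lambda_0$. There are $c_0,C>0$, depending on $\lambda_0$, such that for $\im\tau\ge0$, $0<|\tau|\le c_0$ and all $J\ge1$,
\begin{equation}\label{gevrey}
\Big|D_V(\lambda)-\sum_{k<J}\tau^kQ_k\Big|\le C^{J+1}J!\,|\tau|^JE,\qquad|Q_k|\le C^{k+1}k!\,E .
\end{equation}
At an ordinary point, $Q_k=D_V^{(k)}(\lambda_0)/k!$ and $E=1$. At the singular point, $Q_k=0$ for odd $k$, $Q_{2k}$ is a polynomial in $w=-\log(-\lambda^2)$ of degree at most $C_d(1+k)^{1-1/d}$, and $E=\exp(C\log^d(2+|w|))$.
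\end{lemma}

\begin{proof}
We decompose the potential dyadically. For $j\ge0$ put
\[
\eta_j=2^{-j},\qquad R_j=(4pb\,\eta_j)^{-2},\qquad V_j=V\mathbf 1_{\{|x|\le R_j\}} .
\]
Let $\Delta_0=D_{V_0}$ and $\Delta_j=D_{V_j}-D_{V_{j-1}}$ for $j\ge1$. By \eqref{FS1}, $D_V=\sum_j\Delta_j$ in $\C_+$.

For $j\ge1$ consider
\[
V_{j,\sigma}=V_{j-1}+\sigma(V_j-V_{j-1}),\qquad|\sigma|\le\exp\big(\sqrt{R_{j-1}}/(4p)\big)=e^{c2^j}.
\]
We have $e^{b\eta_j|x|}|V_{j,\sigma}|\le e^{\sqrt{|x|}/(2p)}|V|$. By H\"older's inequality,
\begin{equation}\label{unif}
\|\langle x\rangle^2e^{b\eta_j|x|}V_{j,\sigma}\|_q\le C,\qquad1\le q\le p .
\end{equation}
The same bound holds for $V_0$ with $j=0$, which gives the estimates below for $\Delta_0$ directly.

By cyclicity of the determinant, $D_{V_{j,\sigma}}$ is obtained from $D_{V_j}$ by keeping $v$ fixed and multiplying $U$ by $\sigma$ on the shell $R_{j-1}<|x|\le R_j$. The same is true of the function $F$ of Section \ref{sec-exp}. So both are entire in $\sigma$.

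Lemma \ref{lem-K}(i),(ii) and \eqref{unif} give $|D_{V_{j,\sigma}}|\le C(1+|\lambda|^{-1})^C$ on $\Omega_{\eta_j}$. The Schwarz lemma in $\sigma$ then yields
\begin{equation}\label{Deltaj}
|\Delta_j(\lambda)|\le C(1+|\lambda|^{-1})^Ce^{-c2^j},\qquad\lambda\in\Omega_{\eta_j}.
\end{equation}
For odd $d$, the maximum principle on $|\lambda|\le\eta_j$ improves this to $|\Delta_j|\le Ce^{-c2^j}$ on the half-plane $\im\lambda\ge-\eta_j$, with a smaller $c$. Part (i) follows by summing Cauchy's estimates on discs of radius $\min(\eta_j,|\lambda|/2)$, or of radius $\eta_j$ for odd $d$.

For (ii), let $c_0=\min(1,|\lambda_0|/2)$ if $\lambda_0\ne0$, and $c_0=1$ if $\lambda_0=0$. We claim that for $0<|\tau|<c_0\eta_j$,
\begin{equation}\label{Qkj}
\Delta_j(\lambda)=\sum_k\tau^kQ_{k,j},\qquad|Q_{k,j}|\le C(c_0\eta_j)^{-k}e^{-c2^j}E .
\end{equation}
At an ordinary point this is Taylor's expansion.

At the singular point, apply Theorem \ref{thm-exp} to $\widetilde V=V_{j,\sigma}^{[\eta_j]}$ with $q=d/2+1/4$. By \eqref{unif}, $\|\widetilde V\|_q^q\le C2^{j/2}$ and $\cW(\widetilde V)\le C$. Moreover
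\[
D_{V_{j,\sigma}}(\lambda)=F_{\widetilde V}\big(z/\eta_j^2,\ w+2\log\eta_j\big),\qquad z=\lambda^2 .
\]
For $|z|\le\eta_j^2$ and all $w\in\C$, the right side is at most $\exp(C2^{j/2})E$ in modulus. The Schwarz lemma in $\sigma$ and Cauchy's estimate in $z$ give \eqref{Qkj}, with a smaller $c$. The coefficients are polynomials in $w$ of the stated degrees.

Put $y=|\tau|/(c_0\eta_j)$. For $\im\tau\ge0$ and $0<|\tau|\le c_0$ we have
\[
\Big|\Delta_j(\lambda)-\sum_{k<J}\tau^kQ_{k,j}\Big|\le C(2y)^Je^{-c2^j}E .
\]
Indeed, for $y\le1/2$ we sum the tail of \eqref{Qkj}. For $y>1/2$ we use \eqref{Deltaj}, whose first factor is then $O(2^{Cj})$, together with $1+\sum_{k<J}y^k\le3(2y)^J$. Finally, put $Q_k=\sum_jQ_{k,j}$ and use $\sum_j2^{jJ}e^{-c2^j}\le C^{J+1}J!$.
\end{proof}

We also need the following observation.

\begin{lemma}\label{lem-HG}
Let $h$ be analytic near a convex set $\mathcal C$. If $h^{(l)}(\mathcal C)$ lies in a disc that does not contain $0$, then $h$ has at most $l$ zeros in $\mathcal C$.
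\end{lemma}

\begin{proof}
By the Hermite--Genocchi formula, a divided difference of $h$ at $l+1$ points of $\mathcal C$ is $1/l!$ times an average of values of $h^{(l)}$ on $\mathcal C$. So it cannot vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pavlov}]
Suppose that there are $V^{(\nu)}\in\mathcal P$ with $N(V^{(\nu)})\ge\nu$, and let $D_\nu$ be their determinants. By Lemma \ref{lem-gevrey}, we may pass to a subsequence such that $D_\nu\to D_*$ with all derivatives, locally uniformly on $\overline{\C_+}$ away from the singular point. For even $d$ we also arrange that each polynomial $Q_k$ at the singular point converges. Then $D_*$ satisfies \eqref{conormal} and \eqref{gevrey}.

By \eqref{FS1} and \eqref{near1}, we have $|D_\nu-1|\le1/2$ outside a fixed half-disc. Hence $D_*\not\equiv0$. To reach a contradiction, it suffices to show that each $\lambda_0\in\overline{\C_+}$ has a neighbourhood in which the number of zeros of $D_\nu$ in $\C_+$ stays bounded as $\nu\to\infty$. For $\lambda_0\in\C_+$ this is Hurwitz's theorem.

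Let $\lambda_0\in\R$. We first show that some coefficient $Q_k$ of $D_*$ is nonzero. Otherwise, taking $J\sim1/(eC|\tau|)$ in \eqref{gevrey} gives $|D_*(\lambda_0+\tau)|\le Ce^{-c/|\tau|}$ for small real $\tau$. So $\log|D_*|$ is not locally integrable on $\R$. This is impossible, because for a large integer $l$ the function $(\lambda/(\lambda+i))^lD_*$ is bounded and analytic in $\C_+$ and is not identically zero.

\textbf{Case 1: $\lambda_0$ is ordinary.} Then $D_*^{(k)}(\lambda_0)\ne0$ for some $k$. By Lemma \ref{lem-HG}, for large $\nu$ the function $D_\nu$ has at most $k$ zeros in a fixed small open half-disc about $\lambda_0$.

\textbf{Case 2: $\lambda_0$ is singular.} Choose $k_0$ such that the coefficient $Q_{2k_0}$ of $D_*$ is nonzero. Let
\[
\mathcal X=\Big\{\sum_{k\le k_0}e^{-k\zeta}P_k(\zeta):\ \deg P_k\le C_d(1+k)^{1-1/d}\Big\},\qquad m=\dim\mathcal X,
\]
and fix a norm on $\mathcal X$. This space is translation invariant, and the eigenvalues of $\partial_\zeta$ on it are $0,-1,\dots,-k_0$. Hence
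\begin{equation}\label{transl}
\|g(\cdot+R)\|\ge ce^{-(k_0+1/2)R}\|g\|,\qquad g\in\mathcal X,\ R\ge0 .
\end{equation}

Put $f_\nu(\zeta)=D_\nu(ie^{-\zeta/2})$ for $\re\zeta\ge0$ and $|\im\zeta|<\pi$. By \eqref{gevrey} with $J=2k_0+2$, we have $f_\nu=g_\nu+r_\nu$, where $g_\nu$ converges to a nonzero element of $\mathcal X$ and $|r_\nu|\le Ce^{-(k_0+7/8)\re\zeta}$. By \eqref{conormal}, $|r_\nu^{(l)}|\le C_le^{C\re\zeta}$ for every $l$. Interpolating between these two bounds on horizontal unit segments, we obtain
\begin{equation}\label{rem}
|r_\nu^{(l)}(\zeta)|\le Ce^{-(k_0+3/4)\re\zeta},\qquad0\le l\le m .
\end{equation}

Let $\mathcal B=[0,1]\times(-\pi,\pi)$ and $\mathcal B'=(-1,2)\times(-4,4)$. There is $\epsilon_0>0$ with the following property. If $g\in\mathcal X$, $\|g\|=1$, and $h$ is analytic near $\mathcal B$ with $\|h-g\|_{C^m(\mathcal B)}\le\epsilon_0$, then

(a) $h$ has at most $C$ zeros in $\mathcal B$;

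(b) $h$ has no zero in $\mathcal B$ if $g$ has no zero in $\mathcal B'$.

\noindent To see (a), note that $g$ solves a constant coefficient differential equation of order $m$. So $\max_{l<m}|g^{(l)}|\ge c$ on $\overline{\mathcal B}$, by compactness of the unit sphere of $\mathcal X$. Cover $\mathcal B$ by a fixed number of small convex sets and apply Lemma \ref{lem-HG} on each. For (b), Hurwitz's theorem shows that the unit vectors $g$ without zeros in $\mathcal B'$ form a compact set. They therefore satisfy $|g|\ge c$ on $\overline{\mathcal B}$.

By \eqref{transl} and \eqref{rem}, this property applies to
\[
h=\frac{f_\nu(\cdot+R)}{\|g_\nu(\cdot+R)\|},\qquad g=\frac{g_\nu(\cdot+R)}{\|g_\nu(\cdot+R)\|},
\]
for all large $\nu$ and all integers $R\ge R_*$, where $R_*$ does not depend on $\nu$. By Lemma \ref{lem-PS}, $g_\nu$ has a bounded number of zeros in $|\im\zeta|\le4$. By (b), only a bounded number of the boxes $\mathcal B+R$ contain zeros of $f_\nu$. By (a), each of them contains at most $C$ zeros. Hence the number of zeros of $D_\nu$ with $|\lambda|\le e^{-R_*/2}$ is bounded.
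\end{proof}

\section{The proof of Theorem \ref{thm-sharp}}

Fix a small absolute constant $\epsilon>0$. For large $M$ put $a=\epsilon M/\log M$. Let $0\le\ell\le\epsilon a$, $\nu=\ell+d/2-1$ and $\mu=\nu^2-1/4$, so that $|\mu|\le4\epsilon^2a^2$. We show that the sector of angular momentum $\ell$ carries at least $a/4$ distinct eigenvalues. The spherical harmonics of degree at most $\epsilon a$ span a space of dimension $\gtrsim(\epsilon a)^{d-1}$, so this proves the theorem.

On the half-plane $\re x>a$, the contraction principle gives an analytic solution of
\[
\psi(x)=-i\int_0^\infty e^{-2y}\Big(\frac{\mu}{(x+iy)^2}-\psi(x+iy)^2\Big)dy,\qquad|\psi(x)|\le\frac{|\mu|}{(\re x)^2}\le4\epsilon^2 .
\]
It satisfies $\psi'+2i\psi+\psi^2=\mu/x^2$. Hence $h=\exp\int(i+\psi)$ solves $h''+(1-\mu/x^2)h=0$.

Write $h^\#(x)=\overline{h(\bar x)}$, which is a second, independent solution. The solution $\jmath(x)=\sqrt xJ_\nu(x)$, where $J_\nu$ is the Bessel function, is real for $x>0$. So we can normalize $h$ such that $\jmath=h+h^\#$. Then $h/h^\#=e^{2i\vartheta}$, where $\vartheta$ is analytic and real on the real axis, and $\vartheta'=1+O(\epsilon^2)$. Let $\Phi(x)=xh'(x)/h(x)=x(i+\psi(x))$. By Cauchy's estimate, $\Phi'=i+O(\epsilon^2)$ for $|x-4a|\le2a$.

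For $|k-4a|\le a$ put
\[
\lambda=(k^2+iM)^{1/2}=k+\frac{iM}{2k}\,(1+o(1)),\qquad M\to\infty .
\]
Let $Y$ be a spherical harmonic of degree $\ell$ and $r=|x|$. We take $r^{-(d-1)/2}\jmath(kr)Y$ for $r<1$, and a multiple of $r^{-(d-1)/2}h(\lambda r)Y$ for $r>1$. These pieces join to a $C^1$ solution of $Hu=\lambda^2u$ if $k\jmath'(k)=\Phi(\lambda)\jmath(k)$, that is, if
\begin{equation}\label{match}
e^{2i\vartheta(k)}=Z(k),\qquad
Z(k):=\frac{\Phi^\#(k)-\Phi(\lambda)}{\Phi(\lambda)-\Phi(k)}=\frac{4ik^2}M\big(1+O(\epsilon^2)\big).
\end{equation}

On the disc $|k-4a|\le a$, the function $Z$ has an analytic logarithm with $|\log Z|\le2\log M$. Also $\vartheta(k)=\vartheta(4a)+(k-4a)+O(\epsilon^2a)$. By Rouch\'e's theorem, the equation
\[
\vartheta(k)-\frac1{2i}\log Z(k)=\pi m
\]
has a solution in this disc for every integer $m$ with $|\pi m-\vartheta(4a)|\le a/2$. This gives at least $a/4$ distinct solutions of \eqref{match}.

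Each solution satisfies $|\im k|\le2|\im\vartheta(k)|\le2\log M$. Consequently
\[
\im\lambda^2=M+2\re k\,\im k\ge(1-20\epsilon)M>0 .
\]
Since $\re\lambda>0$, it follows that $\im\lambda>0$. Then $h(\lambda r)=O(e^{-r\im\lambda})$ as $r\to\infty$, so $\lambda^2$ is a nonreal eigenvalue of $H$. Distinct values of $k$ give distinct eigenvalues, which completes the proof. \qed

\end{document}
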